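\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\widehat{\mathfrak{g}}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\al}{\alpha}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\begin{document}

\title[Vacuum modules and the Harish-Chandra projection]
{Vacuum modules, associated varieties and the Harish-Chandra projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arakawa, Jiang and Moreau showed that the simple affine vertex algebra
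$L_k(\g)$ has associated variety $\g^*$ exactly when it coincides with the
universal one. We give a short proof of this theorem, and of the underlying
fact that singular vectors at a non-critical level survive in the Zhu
$C_2$-algebra. The only tools are the Poincar\'e--Birkhoff--Witt theorem and
the Sugawara formula.
\end{abstract}

\maketitle

\section{Introduction}

To a vertex algebra $V$, with fields $a(z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}$, Zhu
\cite{Zhu} attached the Poisson algebra
\[
R_V=V/C_2(V),\qquad C_2(V)=\operatorname{span}_\C\{a_{(-2)}b\mid a,b\in V\},
\]
whose product and bracket are induced by $a_{(-1)}b$ and $a_{(0)}b$. Its maximal
spectrum $X_V$ is called the \emph{associated variety} of $V$ \cite{Ara12}.

Fix a finite-dimensional complex simple Lie algebra $\g$, with adjoint group $G$
and dual Coxeter number $h^\vee$, and a level $k\in\C$. The universal affine
vertex algebra $V^k(\g)$ has associated variety $\g^*$. For its simple graded
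quotient $L_k(\g)$ one obtains a closed $G$-stable cone in $\g^*$. The purpose of
this note is to give a short proof of the following result of Arakawa, Jiang and
Moreau.

\begin{theorem}[{\cite[Theorem 1.1]{AJM}}]\label{th:main}
For every $k\in\C$, one has $X_{L_k(\g)}=\g^*$ if and only if $V^k(\g)$ is
simple, i.e., equal to $L_k(\g)$.
\end{theorem}

The levels in question were found by Gorelik and Kac \cite{GK}. If $r^\vee$
denotes the lacing number, simplicity fails exactly when $r^\vee(k+h^\vee)$ is a
nonnegative rational number which is not the inverse of a positive integer. We
shall not use this criterion.

At these levels $X_{L_k(\g)}$ is known in a growing number of cases. It is a
nilpotent orbit closure when $k$ is admissible \cite{Ara15}, while closures of
sheets appear at some other levels \cite{AM}. Shan, Yan and Zhao \cite{SYZ} have
proposed a general description in simply-laced types. Among recent preprints,
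\cite{Jin} establishes this description in type $A$, \cite{ADS} classifies the
levels at which $X_{L_k(\g)}$ lies in the nilpotent cone, and \cite{JSW}
determines the weights of the generators of the maximal ideal of $V^k(\g)$.

\smallskip

We now describe the proof. At the critical level the Sugawara vector settles the
matter. At all other levels, Theorem~\ref{th:main} follows at once from the next
statement.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{AJM}}]\label{th:singular}
Let $k\neq-h^\vee$, and let $v\in V^k(\g)$ be a nonzero vector with
$t\g[t]\,v=0$, for instance a nonzero singular vector. Then
$v\notin C_2(V^k(\g))$.
\end{theorem}

The proof in \cite{AJM} applies the Sugawara operator $L_{-1}$ to a singular
vector, and follows a family of extremal PBW monomials through six lemmas and a
case analysis. We work instead with the whole $\g$-module $E$ generated by $v$,
and keep only the monomials built from the Cartan subalgebra $\h$. For $w\in E$,
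let $\varphi(w)$ be the Cartan part of the symbol of $w$, taken in the top PBW
degree of $E$. It is a polynomial in the modes $u(-j)$, where $u\in\h$ and
$j\geq1$. We show that $\varphi\neq0$, and that the Harish-Chandra projection
turns the Sugawara formula into the single identity
\begin{equation}\label{eq:intro}
(k+h^\vee)\,T\varphi(w)=\sum_{\al>0}\frac{\al(-2)}{\al(-1)}\,
\varphi\bigl(e_\al(0)e_{-\al}(0)w\bigr),
\end{equation}
where $T$ is the translation operator. If the deepest modes occurring in
$\varphi(E)$ were of the form $u(-m)$ with $m\geq2$, then a mode $u(-m-1)$ would
occur on the left, but not on the right. So only the modes $u(-1)$ occur, and
these survive modulo $C_2(V^k(\g))$.

Three ingredients are taken from \cite{AJM} and reproved below: the use of
$L_{-1}$ on singular vectors (Lemma~2.4 there), the conversion of a deepest
factor $e_{-\al}(-j)$ of a symbol into $\al(-1)$ (Lemma~3.1 there), and the
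inspection of a deepest Cartan mode (Lemma~3.6 there). The affine Harish-Chandra
projection is a familiar tool at the critical level; see \cite{Mol}. Our
contribution is to apply it to $E$ and obtain \eqref{eq:intro}, which removes
the analysis of monomials altogether.

The closest relative of \eqref{eq:intro} that we know is due to Adamovi\'c, Dai
and Sun \cite[Lemma 2.1]{ADS}. They show that the image of $E$ in
$R_{V^k(\g)}$, restricted to $\h$, satisfies the Casimir differential equation.
That equation does not exclude a zero image; when it is applied in \cite{Jin},
the nonvanishing is quoted from \cite{AJM}. We compare the two identities in
\S\ref{sub:remarks}. The same three authors also detect singular vectors of
parabolic Wakimoto modules through their $C_2$-images \cite[\S1.5]{ADS}. No free
field realization is needed here.

\smallskip

Theorem~\ref{th:main} has a counterpart for $W$-algebras. Let $f\in\g$ be
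nilpotent, let $(e,h,f)$ be a corresponding $\mathfrak{sl}_2$-triple, and let
$\mathscr{S}_f=f+\g^e\subset\g\cong\g^*$ be the Slodowy slice. Write $H^0_{DS,f}$
for the quantized Drinfeld--Sokolov reduction, so that
$\W^k(\g,f)=H^0_{DS,f}(V^k(\g))$.

\begin{theorem}[{\cite[Theorem 1.3]{AJM}}]\label{th:W}
For any $k$ and $f$, each of the following conditions implies the other two:
\begin{enumerate}
\item $V^k(\g)=L_k(\g)$;
\item the natural map $\W^k(\g,f)\to H^0_{DS,f}(L_k(\g))$ is an isomorphism;
\item the associated variety of $H^0_{DS,f}(L_k(\g))$ is all of $\mathscr{S}_f$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} collects notation and standard facts.
Theorems~\ref{th:main} and~\ref{th:singular} are proved in
Section~\ref{sec:proof}. For completeness, Section~\ref{sec:W} recalls how
Theorem~\ref{th:W} is deduced.

\section{Universal affine vertex algebras and their associated graded algebras}
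\label{sec:prelim}

Let $(~|~)$ be the invariant form on $\g$ for which long roots have square
length~$2$. Fix a triangular decomposition $\g=\n_-\oplus\h\oplus\n_+$, with
roots $\Delta$ and positive roots $\Delta_+$, and identify $\h^*$ with $\h$ by
means of the form. Choose an orthonormal basis $u^1,\dots,u^\ell$ of $\h$ and
root vectors $e_\al$ with $(e_\al|e_{-\al})=1$. Then $[e_\al,e_{-\al}]=\al$ for
all $\al\in\Delta$. In the affine Lie algebra $\fg=\g[t,t^{-1}]\oplus\C K$ we
write $x(m)=x\otimes t^m$, so that
\[
[x(m),y(n)]=[x,y](m+n)+m(x|y)\delta_{m+n,0}K.
\]

\subsection{The vacuum module}
Put $\kappa=k+h^\vee$ and $\fa=t^{-1}\g[t^{-1}]$. As a $\fg$-module,
$V:=V^k(\g)$ is induced from a line $\C\vac$ with $\g[t]\vac=0$ and
$K\vac=k\vac$. We identify $V$ with the associative algebra $U(\fa)$. Then $\fa$
acts by left multiplication, while the operators $x(0)$ and $T$ are derivations,
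and $T$ sends $x(-j)$ to $j\,x(-j-1)$. The space $V$ is graded by conformal
weight, $x(-j)$ having weight $j$, and each graded piece is a finite-dimensional
$\g$-module.

We call $w\in V$ \emph{primary} if $t\g[t]\,w=0$. The primary vectors form a
$\g$-submodule. A \emph{singular} vector is one killed by $\n_+$ and by
$e_{-\theta}(1)$, where $\theta$ is the highest root. Since these generate the
Lie algebra $\n_+\oplus t\g[t]$, singular vectors are primary.

Let $\{x_i\}$ and $\{x^i\}$ be dual bases of $\g$. The Sugawara vector
$S=\frac12\sum_ix_i(-1)x^i(-1)\vac$ has a field $\sum_nS_nz^{-n-2}$ whose modes
satisfy, at every level,
\begin{equation}\label{eq:commutator}
[S_n,x(m)]=-\kappa\,m\,x(m+n);
\end{equation}
see \cite[\S12.8]{Kac}. In particular
$S_{-1}=\sum_i\sum_{m\geq0}x_i(-1-m)x^i(m)$ equals $\kappa T$, because the
difference commutes with $\fg$ and kills $\vac$. For primary $w$ this reads
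\begin{equation}\label{eq:sugawara}
\kappa\,Tw=\sum_{i=1}^{\ell}u^i(-1)u^i(0)w+\sum_{\al\in\Delta}e_\al(-1)e_{-\al}(0)w.
\end{equation}

\subsection{The associated graded algebra}
Let $G_dV$ be the span of the products of at most $d$ elements of $\fa$. The
associated graded algebra is the polynomial ring $A=\operatorname{Sym}(\fa)$ in
the \emph{Cartan variables} $u^i(-j)$ and the \emph{root variables} $e_\al(-j)$,
$j\geq1$. Let $\sigma_d\colon G_dV\to A$ be the symbol map; its kernel is
$G_{d-1}V$.

For $x\in\g$ and $n\geq-1$, let $D_{x,n}$ be the derivation of $A$ which sends
$y(-j)$ to $[x,y](n-j)$ if $j>n$, and to $0$ otherwise. We abbreviate
$D_{e_\al,n}$ to $D_{\al,n}$. The space $G_dV$ is stable under the commutator
with $x(-1)$ in $U(\fa)$ and under $x(n)$ for $n\geq0$, and for $w\in G_dV$,
\begin{equation}\label{eq:symbols}
\sigma_d([x(-1),w])=D_{x,-1}\sigma_d(w),\qquad
\sigma_d(x(n)w)=D_{x,n}\sigma_d(w)\quad(n\geq0).
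\end{equation}
Both formulas come from the Leibniz rule. In the second one, a bracket
$[x(n),y(-j)]$ with $j\leq n$ belongs to $\g[t]\oplus\C K$, so by induction on
$d$ it only contributes to $G_{d-1}V$.

We also grade $A=\bigoplus_{r\geq0}A_r$ by the degree in the root variables,
which we call the \emph{root degree}. The component of $F\in A$ in $A_r$ is
written $F_r$. Thus $F_0$ is obtained from $F$ by setting all root variables
to zero.

\subsection{The Zhu $C_2$-algebra}\label{sub:C2}
It is standard that $C_2(V)=t^{-2}\g[t^{-1}]\,V$; see for example
\cite{Ara12,Ara15}. This subspace is $\g$-stable. The quotient map
$V\to R_V=\operatorname{Sym}(\g)=\C[\g^*]$ is the algebra homomorphism with
$x(-1)\mapsto x$ and $x(-j)\mapsto0$ for $j\geq2$. If $N_k$ is the maximal proper
graded submodule of $V$, then $L_k(\g)=V/N_k$, and $X_{L_k(\g)}$ is the zero
locus of the image of $N_k$ in $\C[\g^*]$.

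\subsection{PBW basis and the Harish-Chandra projection}
Put $\fa_\pm=t^{-1}\n_\pm[t^{-1}]$ and $\fa_0=t^{-1}\h[t^{-1}]$. Fix a PBW basis
of $V$, consisting of ordered monomials in the $e_\al(-j)$ and $u^i(-j)$, in
which the factors from $\fa_-$ come first and those from $\fa_+$ come last. As
$\fa_0$ is abelian, $U(\fa_0)=A_0$, and
\[
V=A_0\oplus(\fa_-V+V\fa_+).
\]
The \emph{Harish-Chandra projection} $\pi\colon V\to A_0$ is the projection onto
the first summand. It erases every PBW monomial containing a root vector.
Therefore
\begin{equation}\label{eq:top}
\text{for $w\in G_dV$, the part of $\pi(w)$ of polynomial degree $d$ is }
\sigma_d(w)_0.
\end{equation}
The derivation $T$ preserves $\fa_0$ and $\fa_\pm$, so it commutes with $\pi$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Strategy}
We first deduce Theorem~\ref{th:main} from Theorem~\ref{th:singular}. If
$N_k=0$, then $X_{L_k(\g)}=\g^*$. If $N_k\neq0$, we must find an element of $N_k$
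outside $C_2(V)$.

When $\kappa=0$, the vector $S=S_{-2}\vac$ is killed by $\g[t]$, by
\eqref{eq:commutator}. The submodule it generates is the proper graded subspace
$U(\fa)S$, so $S\in N_k$. Its image $\frac12\sum_ix_ix^i$ in $\C[\g^*]$ is
nonzero. When $\kappa\neq0$, a nonzero homogeneous vector of least conformal
weight in $N_k$ is primary, and Theorem~\ref{th:singular} applies to it.

It remains to prove Theorem~\ref{th:singular}. Let $v\neq0$ be primary. Then
$E=U(\g)v$ is a finite-dimensional $\g$-module of primary vectors. Let $d$ be
minimal with $E\subset G_dV$, and set
\[
M=\sigma_d(E)\subset A,\qquad M_\h=\{F_0\mid F\in M\}\subset A_0.
\]
We have $M\neq0$ by the choice of $d$. By \eqref{eq:symbols},
\begin{equation}\label{eq:M}
D_{\al,0}M\subset M,\qquad D_{\al,n}M=0\qquad(\al\in\Delta,\ n\geq1).
\end{equation}
We shall see that $M_\h$ is nonzero and involves only the variables $u^i(-1)$.

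\subsection{A lemma on polynomials}

\begin{lem}\label{lem:poly}
\leavevmode
\begin{enumerate}
\item The space $M_\h$ is nonzero.
\item For $F\in M$ and $\al\in\Delta$, there is $P\in A_0$ such that
\[
(D_{\al,0}F)_0=\al(-1)P,\qquad (D_{\al,-1}F)_0=\al(-2)P.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The only terms of $D_{\al,n}$ which lower the root degree come from the bracket
$[e_\al,e_{-\al}]=\al$. They lower it by one, and their sum is
\[
\partial_{\al,n}=\sum_{j>\max(n,0)}\al(n-j)\,
\frac{\partial}{\partial e_{-\al}(-j)}.
\]
These operators are triangular in the following sense. If $Q\in A$ and $j$ is the
largest index such that $e_{-\al}(-j)$ occurs in $Q$, then
\begin{equation}\label{eq:triangular}
\partial_{\al,j-1}Q=\al(-1)\,\frac{\partial Q}{\partial e_{-\al}(-j)}\neq0.
\end{equation}

(1) Let $r$ be the least integer such that $F_r\neq0$ for some $F\in M$, and fix
such an $F$. For $\al\in\Delta$ and $n\geq0$, the polynomial
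$\partial_{\al,n}F_r$ is the component of root degree $r-1$ of
$D_{\al,n}F\in M$, so it vanishes. By \eqref{eq:triangular}, no root variable
occurs in $F_r$. Hence $r=0$.

(2) Since $D_{\al,n}A_0\subset A_1$, we have
$(D_{\al,n}F)_0=\partial_{\al,n}F_1$ for all $n\geq-1$. For $n\geq1$ this
vanishes by \eqref{eq:M}. By \eqref{eq:triangular}, no variable $e_{-\al}(-j)$
with $j\geq2$ occurs in $F_1$. The cases $n=0$ and $n=-1$ now give the
assertion, with $P=\partial F_1/\partial e_{-\al}(-1)$.
\end{proof}

\subsection{Projection of the Sugawara formula}
The next lemma is the identity \eqref{eq:intro}, with
$\varphi(w)=\sigma_d(w)_0$, written without denominators.

\begin{lem}\label{lem:key}
For each $\phi\in M_\h$ there are $P_\al\in A_0$, $\al\in\Delta_+$, such that
\[
\kappa\,T\phi=\sum_{\al\in\Delta_+}\al(-2)P_\al
\qquad\text{and}\qquad\al(-1)P_\al\in M_\h.
\]
\end{lem}

\begin{proof}
Write $\phi=\sigma_d(w)_0$ with $w\in E$, and put $w_\al=e_{-\al}(0)w\in E$. We
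apply $\pi$ to \eqref{eq:sugawara}. The first sum disappears, because $u^i(0)w$
lies in $\ker\pi=\fa_-V+V\fa_+$, and this space is stable under left
multiplication by $\fa_0$. The terms with $\al$ negative lie in $\fa_-V$ and
disappear too. For $\al$ positive, $w_\al\,e_\al(-1)\in V\fa_+$, so the product
$e_\al(-1)w_\al$ may be replaced by a commutator. Thus
\[
\kappa\,T\pi(w)=\sum_{\al\in\Delta_+}\pi\bigl([e_\al(-1),w_\al]\bigr).
\]
The operator $T$ preserves the polynomial degree on $A_0$. Taking the parts of
degree $d$, and using \eqref{eq:top} and \eqref{eq:symbols}, we get
\[
\kappa\,T\phi=\sum_{\al\in\Delta_+}\bigl(D_{\al,-1}\,\sigma_d(w_\al)\bigr)_0.
\]
By Lemma~\ref{lem:poly}(2), the term indexed by $\al$ is $\al(-2)P_\al$, where
$\al(-1)P_\al=\sigma_d(e_\al(0)w_\al)_0\in M_\h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:singular}]
Let $B_m\subset A_0$ be the ring of polynomials in the variables $u^i(-j)$ with
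$j\leq m$. As $M_\h$ is finite-dimensional, there is a least $m\geq1$ with
$M_\h\subset B_m$.

Suppose that $m\geq2$, and let $\phi\in M_\h$. In Lemma~\ref{lem:key} we have
$\al(-1)P_\al\in B_m$, hence $P_\al\in B_m$. Since $\al(-2)\in B_m$ and
$\kappa\neq0$, it follows that $T\phi\in B_m$. On the other hand,
$T\phi=\sum_i\sum_{j\leq m}j\,u^i(-j-1)\,\partial\phi/\partial u^i(-j)$.
Therefore
\[
0=\frac{\partial(T\phi)}{\partial u^i(-m-1)}
=m\,\frac{\partial\phi}{\partial u^i(-m)}\qquad(i=1,\dots,\ell).
\]
So $M_\h\subset B_{m-1}$, contrary to the choice of $m$.

Thus $M_\h\subset B_1$, and $M_\h\neq0$ by Lemma~\ref{lem:poly}(1). By
\eqref{eq:top}, the PBW expansion of some $w\in E$ contains a monomial in the
$u^i(-1)$ alone. The map $V\to R_V$ of \S\ref{sub:C2} sends the PBW monomials
in the modes $x(-1)$ to a basis, and all other PBW monomials to zero. Hence
$w\notin C_2(V)$. Since $w\in U(\g)v$ and $C_2(V)$ is $\g$-stable, we conclude
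that $v\notin C_2(V)$.
\end{proof}

This also completes the proof of Theorem~\ref{th:main}.

\subsection{Remarks}\label{sub:remarks}
The hypothesis $\kappa\neq0$ entered the proof of Theorem~\ref{th:singular} only
once, when we divided by $\kappa$. As observed in \cite{AJM}, it cannot be
dropped: at the critical level, $TS$ is a nonzero singular vector in $C_2(V)$.

Lemma~\ref{lem:poly}(1) is an analogue for arc spaces of the easy half of the
Chevalley restriction theorem, namely that an equivariant polynomial map on $\g$
is determined by its restriction to $\h$.

Once we know that $M_\h\subset B_1\cong\C[\h]$, we may compare the coefficients
of the $u^i(-2)$ in \eqref{eq:intro}. The result is
\[
\kappa\,\mathrm{d}\varphi(w)=\sum_{\al\in\Delta_+}\frac{\mathrm{d}\al}{\al}\,
\varphi\bigl(e_\al(0)e_{-\al}(0)w\bigr).
\]
This is the equation for horizontal sections of the Casimir connection of De
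Concini, Millson--Toledano Laredo \cite{MTL} and
Felder--Markov--Tarasov--Varchenko \cite{FMTV}; see \cite{Fed} for its appearance
in the representation theory of $\fg$. In \cite[Lemma 2.1]{ADS} it is derived for
the image of $E$ in $R_V$, from the action of the modes $u(1)$. The identity
\eqref{eq:intro} concerns the leading symbol instead, which is nonzero from the
outset, and it retains all the variables $u^i(-j)$. This is what allows it to
prove nonvanishing.

\section{$W$-algebras and Theorem~\ref{th:W}}\label{sec:W}

The deduction below is that of \cite{AJM}. It uses the following theorem of
Arakawa \cite{Ara15}: for every graded quotient $V'$ of $V^k(\g)$, the natural
map $\W^k(\g,f)\to H^0_{DS,f}(V')$ is surjective, and
\begin{equation}\label{eq:slice}
X_{H^0_{DS,f}(V')}=X_{V'}\cap\mathscr{S}_f.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:W}]
Clearly (1) implies (2), and (2) implies (3) by \eqref{eq:slice} for
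$V'=V^k(\g)$. Assume (3). By \eqref{eq:slice}, the closed $G$-stable set
$X_{L_k(\g)}$ contains $\mathscr{S}_f$. The action map
$G\times\mathscr{S}_f\to\g$ is dominant, because its differential at $(1,f)$ has
image $[\g,f]+\g^e=\g$. Hence $X_{L_k(\g)}=\g^*$, and Theorem~\ref{th:main}
gives (1).
\end{proof}

\end{document}
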